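# Online matching with one logarithm in spaces of uniform growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider randomized online matching in a finite metric space. We construct an algorithm whose competitive ratio is at most a constant times the sum, over all dyadic scales, of one plus the logarithm of the covering number at that scale. This gives the ratio $O(\log N)$, for any number of servers, in every vertex-transitive graph and every bounded-degree expander with $N$ vertices. The bound is optimal for expanders and for the Hamming cube. Whether a single logarithm suffices in every metric space remains open.

## 1. Introduction

Online metric matching was introduced by Kalyanasundaram and Pruhs [KP] and by Khuller, Mitchell and Vazirani [KMV]. A family $S$ of $n$ servers is placed in a metric space $(X,d)$, possibly several at one point. Requests $z_1,\dots,z_m\in X$, with $m\le n$, arrive one at a time. Each must at once be assigned to an unused server, at a cost equal to their distance. Let OPT be the least cost of an assignment made with knowledge of all requests. A randomized algorithm has *ratio* $c$ if its expected cost is at most $c\,\mathrm{OPT}$ for every request sequence fixed in advance.

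The best deterministic ratio is $2n-1$. Meyerson, Nanavati and Poplawski [MNP] obtained $O(\log^3n)$ with randomization, and Bansal, Buchbinder, Gupta and Naor [BBGN] improved this to $O(\log^2n)$. Uniform spaces give the lower bound $\Omega(\log n)$, and it is a long-standing problem whether $O(\log n)$ can be achieved; see [GKS]. One logarithm in [BBGN] is the distortion of a random tree embedding [FRT], and the other is the ratio on the tree. See [GRV] for recent work on the second factor.

The ratio $O(\log n)$ is known when the requests come in random order [R], and in spaces of bounded doubling dimension [GL]. On the line the answer is $\Theta(\sqrt{\log n})$, by [PS] and the recent preprint [L]. We are interested in spaces of high dimension, such as expanders and the Hamming cube. They contain large, nearly uniform subsets and they embed badly in trees, so both sources of loss are present. We will show that the two losses need not multiply.

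For $r>0$, let $\kappa(r)$ be the least integer such that every subset of $X$ of diameter at most $2r$ is a union of $\kappa(r)$ sets of diameter at most $r$. If $X$ is finite, with minimal positive distance $\delta$ and diameter $\Delta\delta$, we set
$$H(X)=\sum_{i=-1}^{\lceil\log_2\Delta\rceil}\big(1+\log\kappa(2^i\delta)\big).$$
Throughout, $C$ denotes an absolute constant whose value may change.

**Theorem 1.1.** *For every finite metric space $X$ and every family of servers in $X$, there is a randomized online matching algorithm with ratio $C\,H(X)$.*

The bound does not depend on the number of servers. When balls grow at the same rate around all points, the sum defining $H(X)$ telescopes. This leads to the next result.

**Theorem 1.2.** *Let $X$ be a connected graph with $N\ge2$ vertices, equipped with the graph distance.*

(i) *If $X$ is vertex-transitive, the ratio $O(\log N)$ is achievable for every family of servers.*

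(ii) *The same holds if the degrees are at most $D$ and the diameter is at most $A\log N$, with a constant depending on $A$ and $D$.*

(iii) *For the graphs in* (ii) *and for the Hamming cube, there is a set of servers for which every algorithm has ratio $\Omega(\log N)$.*

For $n$ servers, only $O(\log n)$ consecutive scales matter.

**Theorem 1.3.** *Let $n$ servers be given in an arbitrary metric space, and compute $\kappa$ on the set of their locations. There is an algorithm with ratio $C\,H_n$, where*
$$H_n=\sup_{r>0}\ \sum_{0\le i\le 2\log_2n+4}\big(1+\log\kappa(2^ir)\big).$$
*In particular, the ratio $O(k\log n)$ is achievable in every $k$-dimensional normed space, for $n\ge2$.*

Our aim was the ratio $O(\log n)$ in all metric spaces, and we have not reached it. A space may contain large uniform subsets at many scales, in different places. Then $H_n$ can be of order $\log^2n$, and Theorem 1.3 gives nothing beyond [BBGN].

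Let us describe the algorithm informally. We compute a nested family of offline matchings, one for each scale. The servers that are used at a given scale, but not at the previous one, change too quickly to be followed. We replace them by reserves, which are held by randomized "scouts" stationed nearby. The motion of a scout is paid for in the original metric, and a tree is used only for transporting net amounts. The main difficulty is that scouts of different scales may want the same server. We separate them by random labels, and Lemma 4.2 shows that this costs only a constant factor.

Several of our tools are known. The nesting of optimal sets of servers goes back to [KP, KMV]. The partitions use the exponential shifts of [MPX], truncated as in [B]. Each scout follows a perturbed leader in the sense of [KV], and the interaction between scouts is controlled by a theorem of Shapley [Sh].

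Section 2 deals with the offline matchings. The algorithm is constructed in Section 3, and Section 4 contains the estimates on scouts. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in the Appendix.

## 2. Offline matchings with penalties

We fix the request sequence and an optimal assignment. Let $o(r)$ be the cost of the request $r$ in this assignment, so that $\sum_ro(r)=\mathrm{OPT}$. These numbers are used only in the analysis. Servers and requests are always counted with multiplicity.

### 2.1 Scales and random partitions

We rescale the metric so that $\delta=2$. Let $K=32$, and let $J$ be the least integer such that $K^J$ exceeds the diameter. For $i\ge0$, set
$$\gamma_i=1+\sum_{e=0}^4\log\kappa(2^eK^i).$$
Every set of diameter at most $K^{i+1}$ splits into at most $e^{\gamma_i}$ sets of diameter at most $K^i$. Moreover $\gamma_J=1$ and $\sum_{i\le J}\gamma_i\le CH(X)$.

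For $0\le j\le J$, let $i(j)$ be the least $i\ge j$ such that $K^{i-j}\ge\gamma_i$, and put $E_j=K^{i(j)-j}$. If $i(j)>j$, then $E_j<K\gamma_{i(j)-1}$. The numbers $E_j$ with a given value of $i(j)$ are distinct powers of $K$. Hence $\sum_jE_j\le CH(X)$. We now set
$$G_j=\sum_{l=0}^J2^{-|j-l|}(\gamma_l+E_l),\qquad \lambda_j=K^jG_j .$$
For $0\le l\le j$ we have
$$\gamma_{j-l}\le2^lG_j,\qquad\lambda_{j-l}\le16^{-l}\lambda_j,\qquad \sum_{i=0}^JG_i\le CH(X).\tag{2.1}$$

For each $1\le j\le J$, independently, we construct a random partition of $X$. Let $R_j=E_jK^j$. Choose a maximal set of *centers* with mutual distances greater than $R_j$. At most $e^{\gamma_{i(j)}}\le e^{E_j}$ centers lie within $2R_j$ of any point. The centers receive independent *shifts* $\xi_c\in[0,R_j]$, with density proportional to $\exp(-\xi/K^j)$.

A point $x$ belongs to the *cell* of the center that minimizes $d(x,c)-\xi_c$. This center is a.s. unique and lies within $2R_j$ of $x$. Let $\psi_j(x)$ be one third of the gap between the two smallest values of $d(x,c)-\xi_c$, with $\psi_j=\infty$ if there is only one center. If $x$ and $y$ lie in different cells, the triangle inequality gives $2d(x,y)\ge3\psi_j(x)$.

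The *clusters of level $j$* are the classes of the common refinement of the partitions with indices $j,\dots,J$. The clusters of level $0$ are the single points. A cluster of level $j$ has diameter at most $4\lambda_j$, and $X$ is the only cluster of level $J$. We define the *penalty*
$$\pi_j(x)=\min\Big(K^j,\ \min_{\max(j,1)\le i\le J}\psi_i(x)\Big).$$
It is nondecreasing in $j$, and
$$d(x,y)>\pi_j(x)\quad\text{if $x$ and $y$ lie in different clusters of level $j$.}\tag{2.2}$$

### 2.2 A monotone family of matchings

Let $M^j_t$ be the partial matching of $z_1,\dots,z_t$ to servers that minimizes its total length plus the sum of $\pi_j$ over the unmatched requests. To break ties, we number the pairs (request index, server) once and for all. Among the minimizers, we choose the one with the least sum of $2^{\text{number}}$ over its pairs.

Let $U^j_t$ be the set of servers used by $M^j_t$, and let $A^j_t$ be its set of unmatched requests. An edge of $M^j_t$ is no longer than the penalty of its request. By (2.2), it stays inside a cluster of level $j$. Since $\pi_J$ exceeds the diameter, $A^J_t$ is empty.

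**Lemma 2.1.** *The sets $U^j_t$ increase with $j$ and with $t$, and the sets $A^j_t$ increase with $t$. The set $U^j_t\setminus U^j_{t-1}$ has at most one element, which lies in the level $j$ cluster of $z_t$. Every server of $U^j_t\setminus U^{j-1}_t$ is joined to a request of $A^{j-1}_t$ by a path that is a component of $M^j_t\,\triangle\,M^{j-1}_t$.*

**Proof.** We may regard a request that has not yet arrived as having penalty $-1$. Let $M$ and $M'$ be the optimal matchings for penalties $\pi\le\pi'$. Exchange their edges along one component of $M\triangle M'$. The sum of the two lengths and the sum of the two tie-breaking terms are unchanged. By uniqueness of the optima, the sum of the penalties must strictly increase.

The component is therefore a path starting at a request $r$ that is matched only in $M'$ and satisfies $\pi(r)<\pi'(r)$. By parity, it ends at a server used only by $M'$, or at a request matched only in $M$. When $t$ increases by one, $r$ must be the new request. All assertions follow. $\square$

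### 2.3 The number of unmatched requests

**Lemma 2.2.** *For every $j$, we have $\mathbb E|A^j_m|\le11\,K^{-j}\,\mathrm{OPT}$.*

**Proof.** The value of $M^j_m$ is at most OPT. Hence at most $K^{-j}\mathrm{OPT}$ unmatched requests have penalty $K^j$.

Fix $i\ge\max(j,1)$ such that the $i$-th partition has at least two centers, and let $c$ be one of them. Let $N_c$ be the number of unmatched requests in the cell of $c$ for which $\pi_j=\psi_i$. We condition on all shifts except $\xi=\xi_c$. There are numbers $h(r)$ and $\theta(r)$, not depending on $\xi$, such that $r$ lies in the cell exactly when $\xi>h(r)$, and in that case
$$\psi_i(r)=(\xi-h(r))/3,\qquad\pi_j(r)=\min(\theta(r),\psi_i(r)).$$

Let $V_c(\xi)$ be the optimal value for the penalties $\min(\theta(r),(\xi-h(r))_+/3)$. The function $V_c$ is Lipschitz, and it is bounded by the sum of $o(r)$ over the cell. By (2.2), the part of $M^j_m$ inside the cell attains this value. Keeping this matching and decreasing $\xi$ slightly, we see that $V_c'(\xi)\ge N_c/3$ for almost every $\xi$.

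The density of $\xi$ at $R_i$ is at most $2K^{-i}e^{-E_i}$. Integration by parts gives
$$\mathbb E N_c\le3K^{-i}\big(\mathbb EV_c(\xi)+2e^{-E_i}\,\mathbb EV_c(R_i)\big).$$
Each request contributes to the bound on $V_c(\xi)$ for one center, and to the bound on $V_c(R_i)$ for at most $e^{E_i}$ centers. Thus $\sum_c\mathbb EN_c\le9K^{-i}\mathrm{OPT}$. It remains to sum over $i$. $\square$

### 2.4 Stations

For $j\ge1$, set $Y^j_t=U^j_t\setminus U^{j-1}_t$. This set may change at every step, but it is always dominated by a fixed measure, namely
$$\nu_j=\sum_{r\in A^{j-1}_m}\delta_r+6K^{-j}\sum_ro(r)\,\delta_r .$$
We write $F^a$ for the set of points within distance $a$ of $F$.

**Lemma 2.3.** *Let $Q$ be a cluster of level $j\ge1$, and write $\mu=K^j$. For every $t$ and every $E\subset Y^j_t\cap Q$, we have $|E|\le\nu_j(Q\cap E^{4\mu})$.*

**Proof.** Let $M$ be either $M^j_t$ or $M^{j-1}_t$. We first show that, for every nonempty $F\subset Q$,
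$$\sum_{(r,s)\in M,\ r\in F}d(r,s)\le3\sum_{r\in Q\cap F^{2\mu}}o(r).\tag{2.3}$$

By linear programming duality, there are numbers $\alpha_r\le\pi_j(r)$ and $\beta_s\ge0$ with $\alpha_r-\beta_s\le d(r,s)$. Equality holds on $M$, and $\beta_s=0$ for unused servers. Put
$$p(x)=\min\Big(\mu,\ \min_s(d(x,s)+\beta_s)\Big),\qquad\varphi(x)=\Big(p(x)-\tfrac12d(x,F)\Big)_+ .$$
The function $\varphi$ is $\frac32$-Lipschitz. It vanishes at unused servers and outside $F^{2\mu}$. For $(r,s)\in M$ we have $p(r)=\alpha_r\ge p(s)+d(r,s)$. Hence $\varphi(r)\ge\varphi(s)$, and $\varphi(r)-\varphi(s)\ge d(r,s)/2$ if $r\in F$. The left side of (2.3) is therefore at most twice
$$\sum_{r\in Q\text{ matched}}\varphi(r)-\sum_{s\in Q}\varphi(s).$$

In this expression, pair each $r$ with its server in the optimal assignment. If that server is in $Q$, the pair contributes at most $\frac32o(r)$. If it is not, then $\varphi(r)\le\pi_j(r)<o(r)$ by (2.2). Requests outside $F^{2\mu}$ make no positive contribution. This proves (2.3).

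Now consider the disjoint paths given by Lemma 2.1 for the servers $y\in E$. They lie in $Q$. At most $|A^{j-1}_m\cap Q\cap E^\mu|$ of them end within distance $\mu$ of their starting point $y$. Follow each of the other paths from $y$ until its distance from $y$ first exceeds $\mu$. The edges traversed have total length at least $\mu$, and their requests lie in $Q\cap E^{2\mu}$. We conclude by applying (2.3) to both matchings with $F=Q\cap E^{2\mu}$. $\square$

A *station* of level $j$ is located at a point of $X$, and several stations may share a point. Its *ball* consists of the servers that lie in the same cluster of level $j$ and within distance $8K^j$.

At time $t$ we found new stations as follows. Suppose that some set $E\subset Y^j_t$, contained in one cluster of level $j$, meets the balls of fewer than $|E|/2$ stations of level $j$. Then we found one station at the location of each server of $E$. We repeat this until no such set remains. Here and below, unspecified choices are made by a fixed rule that uses only the data of the step in question. In particular, the stations depend only on the requests and the shifts.

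Let $h_j$ be the expected total number of stations of level $j$.

**Lemma 2.4.** *At most $2\nu_j(X)$ stations of level $j$ are ever founded. Consequently,*
$$\sum_{j=1}^J\lambda_jh_j\le CH(X)\,\mathrm{OPT}.\tag{2.4}$$

**Proof.** Let $\Phi$ be the largest amount of the measure $\nu_j$ that can be shared among the existing stations. Each station may receive mass at most one, taken from its own cluster and from within distance $4K^j$.

Suppose that stations are founded on $E$. By Lemma 2.3 and the fractional form of Hall's theorem, each of them can receive mass one. Fewer than $|E|/2$ old stations have access to any of this mass, and we give up their shares. Thus $\Phi$ increases by at least $|E|/2$. Since $\Phi\le\nu_j(X)$, the first assertion follows.

Lemma 2.2 now gives $h_j\le CK^{-j}\mathrm{OPT}$, and (2.4) follows from (2.1). $\square$

## 3. Construction of the algorithm

### 3.1 Virtual servers

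We identify families of points with counting measures. For a signed measure of total mass zero, $\|\cdot\|$ denotes the transportation norm. If $A$ and $B$ are families of equal size, $\|A-B\|$ is the least cost of a perfect matching between them.

The following standard lemma (compare [BBGN, ACEPS]) allows us to move free servers to arbitrary points.

**Lemma 3.1.** *Suppose that families $B_t$ of $n-t$ points are computed online, with $B_0=S$. Then there is an online matching algorithm whose cost is at most $\sum_t\|B_{t-1}-\delta_{z_t}-B_t\|$.*

**Proof.** Let $S_{t-1}$ be the family of servers that are really free before the arrival of $z_t$. Assign $z_t$ to its partner $s$ in an optimal matching between $B_t+\delta_{z_t}$ and $S_{t-1}$. Then
$$d(z_t,s)+\|S_t-B_t\|=\|S_{t-1}-B_t-\delta_{z_t}\|\le\|S_{t-1}-B_{t-1}\|+\|B_{t-1}-\delta_{z_t}-B_t\|.$$
Sum over $t$. $\square$

### 3.2 Scouts and ranks

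For every server $s$ and every level $1\le j\le J$, draw an independent *label* $L_j(s)$, with
$$\mathbb P(L_j(s)=k)=3\cdot4^{-k},\qquad k\ge1 .$$
We say that $s$ is *barred* at level $j$ if $L_{j+e}(s)>e$ for some $e\ge1$. This has probability at most $\sum_{e\ge1}4^{-e}=1/3$.

Consider a station of level $j$. Its ball has diameter at most $K^{j+1}$. We fix successively finer partitions $\mathcal C_0,\dots,\mathcal C_j$ of the locations in the ball, such that the *blocks* of $\mathcal C_l$ have diameter at most $K^{j-l}$. The blocks of $\mathcal C_j$ are single points. By (2.1), we can arrange that
$$\log|\mathcal C_l|\le\gamma_j+\dots+\gamma_{j-l}\le2^{l+1}G_j .$$

The station has four *scouts*. A scout $q$ draws an independent standard exponential variable for each $l$ and each block of $\mathcal C_l$. Let $\eta_{q,l}(s)$ be the variable of the block containing $s$. The *weight* of a server $s$ of the ball for the scout $q$ is
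$$u_q(s)=1-2^{-L_j(s)}+\sum_{l=0}^j\tau_l\,\eta_{q,l}(s),\qquad\tau_l=4^{-l}/G_j .$$
Weights are positive. The expected maximum of $k$ standard exponential variables is at most $1+\log k$. So $u_q^*=\max_su_q(s)$ satisfies
$$\mathbb E\,u_q^*\le7,\tag{3.1}$$
conditionally on the shifts.

Every server has a *rank* $v(s)\in\{0,\dots,J\}$, which starts at $0$ and never decreases. A station is *active* from its founding until it is closed. Closed stations still count in the founding rule of Section 2.4. At time $t$, a server is *open* at level $j$ if it is not barred at that level, does not belong to $U^{j-1}_t$, and has rank less than $j$.

After founding the stations of time $t$, we perform the following steps for $j=J,J-1,\dots,1$, in this order.

1. Suppose that the balls of some family $\mathcal F$ of active stations of level $j$ contain together fewer than $4|\mathcal F|$ open servers. Close these stations, and raise to at least $j$ the rank of every server of their balls that is not in $U^{j-1}_t$. Repeat as long as there is such a family.

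2. Compute a matching of maximal weight between all scouts of level $j$ and the open servers, each scout being restricted to its ball. A matched scout *holds* its server.

3. Raise the rank of every server $s$ held at level $j$ to at least $j-L_j(s)$.

The ball of a closed station contains no open server. Step 3, and all steps at lower levels, produce only ranks less than $j$. They do not affect which servers are open at level $j$.

### 3.3 The virtual configuration

Let $v_t(s)$ be the rank at the end of time $t$. We call $s$ *settled* at time $t$ if $s\in U_t^{v_t(s)}$. For a cluster $Q$ of level $j\ge1$, set
$$y_t(Q)=\#\{s\in Y^j_t\cap Q:\ v_t(s)<j\}.$$
Let $w_t(Q)$ be the number of servers of $Q$ held at level $j$. Clusters of different levels are regarded as different objects, even when they are equal as sets.

**Lemma 3.2.** *No server is held at two levels at once, and no held server is settled. Moreover, $w_t(Q)\ge y_t(Q)$.*

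**Proof.** Suppose that $s$ is held at levels $i<j$. Then $j-L_j(s)\le v_t(s)<i$. Hence $s$ is barred at level $i$, which is impossible. A server held at level $j$ has rank less than $j$ and is not in $U^{j-1}_t$. By Lemma 2.1, it is not settled.

Let $a$ be the number of active stations of level $j$ in $Q$. After Step 1, Hall's theorem shows that their $4a$ scouts can all be matched. The matching of Step 2 cannot be extended, because weights are positive. Its size in $Q$ is therefore at least half of the maximal size, so $w_t(Q)\ge2a$.

The servers counted by $y_t(Q)$ lie in no ball of a closed station of level $j$. By the founding rule, they meet the balls of at least $y_t(Q)/2$ stations. Thus $y_t(Q)\le2a$. $\square$

Choose a point $x_Q$ in every cluster $Q$. We define
$$B_t=\sum_{s\text{ neither held nor settled}}\delta_s\ +\sum_{Q\text{ of level}\ \ge1}\big(w_t(Q)-y_t(Q)\big)\,\delta_{x_Q}.\tag{3.2}$$
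By Lemma 3.2 this is a family of points. Clearly $B_0=S$, and identity (5.1) below shows that $B_t$ has $n-t$ elements. Our algorithm is the one obtained from $(B_t)$ by Lemma 3.1.

## 4. Estimates on scouts

### 4.1 Preliminaries

Fix a level $j$. Let $P_t$ be the set of its scouts at time $t$, and let $O_t$ be the set of its open servers after Step 1. The sets $P_t$ increase and the sets $O_t$ decrease. The following observation is used twice.

(∗) *The sequence $(P_t,O_t)$ is a function of the requests, the shifts, and the labels and exponential variables of the levels above $j$.*

Let $W(P,O)$ be the maximal weight of a matching between a set $P$ of scouts and a set $O$ of servers. For $s\in O$, set
$$\partial_sW(P,O)=W(P,O)-W(P,O\setminus\{s\})\ge0 .$$
We use Shapley's theorem [Sh] in the following form: *$\partial_sW(P,O)$ does not decrease when scouts are added to $P$, or when servers other than $s$ are removed from $O$.*

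### 4.2 The distance travelled by a scout

**Lemma 4.1.** *Almost surely, the times at which a given scout of level $j$ holds a server form an interval. Conditionally on the shifts, the expected sum of the distances between its successive servers is at most $C\lambda_j$.*

**Proof.** Let $q$ be the scout. From the time of its creation, define the *score* of a server $s$ of its ball by
$$u_q(s)-\partial_sW(P_t\setminus\{q\},O_t),$$
and by $-\infty$ if $s\notin O_t$. Scores do not increase with time. By (∗), the subtracted term is independent of the exponential variables of $q$.

Let $\alpha_t$ be the maximum of $0$ and of all scores. The scout holds a server of maximal score if that score is positive, and holds nothing if it is negative. A maximal score equal to $0$, or a tie between servers at different locations, has probability zero. This gives the first assertion.

Fix $t$, $l$ and a block $\Gamma\in\mathcal C_l$. Condition on everything except the variable $\eta$ that $q$ has drawn for $\Gamma$ in $\mathcal C_l$. Write the best scores in $\Gamma$ at times $t$ and $t+1$ as $\tau_l\eta+a$ and $\tau_l\eta+a'$. Let $b$ and $b'$ be the maxima of $0$ and of the scores outside $\Gamma$ at these times. Then $a'\le a$ and $b'\le b$, and we may assume that $a$ is finite. Put
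$$\zeta=\tau_l\eta+a-b,\qquad\theta=(a-a')-(b-b').$$

The scout is in $\Gamma$ at time $t$ when $\zeta>0$, and it then leaves $\Gamma$ when $\zeta<\theta$. On the event $\{\zeta>0\}$,
$$\alpha_t-\alpha_{t+1}=\min(\theta,\zeta)+b-b'\ge\min(\theta,\zeta).$$
Given $\zeta>0$, the variable $\zeta$ is a nonnegative constant plus an exponential variable of mean $\tau_l$. If $\theta>0$, it follows that
$$\mathbb E[\alpha_t-\alpha_{t+1}\mid\zeta>0]\ \ge\ \tau_l(1-e^{-\theta/\tau_l})\ \ge\ \tau_l\,\mathbb P(\zeta<\theta\mid\zeta>0).$$
The inequality between the outer terms is trivial if $\theta\le0$.

Sum over $\Gamma$ and $t$, and use (3.1). The expected number of times that $q$ leaves a block of $\mathcal C_l$ is at most $7/\tau_l$. If $l$ is the least index for which a move changes the block, the move has length at most $K^{j-l+1}$. The expected distance is thus at most
$$\sum_{l\ge0}7\cdot4^lG_jK^{j-l+1}\le14K\lambda_j .\qquad\square$$

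### 4.3 The ranks of the servers

A scout may visit many servers, and a visit to a server with a small label raises its rank almost to $j$. The key point is that such visits are rare.

**Lemma 4.2.** *The expected number of servers with $L_j(s)=k$ that are ever held at level $j$ is at most $224\cdot2^kh_j$.*

**Proof.** Let $b_s=\partial_sW(P_t,O_t)$, where $t$ is the last time such that $s\in O_t$. Put $b_s=0$ if there is no such time. With $P_0=O_{m+1}=\emptyset$, Shapley's theorem gives
$$\sum_{s\in O_t\setminus O_{t+1}}b_s\le W(P_t,O_t)-W(P_t,O_{t+1}).$$
On the other hand,
$$W(P_t,O_t)\le W(P_{t-1},O_t)+\sum_{q\in P_t\setminus P_{t-1}}u_q^* .$$
Summing over $t$ and using (3.1), we get $\sum_s\mathbb Eb_s\le28h_j$.

Suppose that $L_j(s)=k$ and that $s$ is held at time $t$. Change this label to $k+1$, and keep all other random variables fixed. By (∗), the sets $P_t$ and $O_t$ do not change. All weights of $s$ increase by $2^{-k-1}$. So $W(P_t,O_t)$ increases by this amount, while $W(P_t,O_t\setminus\{s\})$ stays the same. By Shapley's theorem, $b_s\ge2^{-k-1}$ after the change.

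The label $k$ is four times as likely as the label $k+1$. Therefore
$$\mathbb P(L_j(s)=k,\ s\text{ is ever held at level }j)\le4\,\mathbb P(b_s\ge2^{-k-1})\le8\cdot2^k\,\mathbb Eb_s .$$
Sum over $s$. $\square$

Let $Z_j$ be the set of servers whose final rank is at least $j$.

**Proposition 4.3.** *We have $\sum_{j=1}^J\lambda_j\,\mathbb E|Z_j|\le C\sum_{j=1}^J\lambda_jh_j$.*

**Proof.** Let $T_j$ be the union, over the stations of level $j$ that get closed, of the ball minus $U^{j-1}_t$, where $t$ is the closing time. Let $Z_j^+$ be the set of servers that are given a rank at least $j$ by a step of some level above $j$. Put $g_j=\mathbb E|Z_j^+|$. Then $Z_j\subset T_j\cup Z_j^+$.

For a set $T$ of servers, let $f(T)$ be the number of its elements that are not barred at level $j$. An unbarred server that enters $T_j$ for the first time is open at that moment, or else belongs to $Z_j^+$. By the closing rule,
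$$\mathbb Ef(T_j)\le4h_j+g_j .\tag{4.1}$$

The set $T_j$ depends on the labels, so we need a uniform estimate to pass from $f(T_j)$ to $|T_j|$. Condition on the shifts, and let $h$ be the number of stations of level $j$. For each station, the sets "ball minus $U^{j-1}_t$", together with the empty set, form a chain. Let $\mathcal T$ be the collection of all unions of one member from each chain. It contains $T_j$.

Go through the stations in a fixed order. Since each chain is nested, a member of $\mathcal T$ is determined by the numbers $a_1,\dots,a_h$ of new elements contributed by the successive stations. Servers are barred independently, with probability at most $1/3$. For a fixed set $T$, this gives
$$\mathbb Ee^{-f(T)}\le\Big(\frac13+\frac2{3e}\Big)^{|T|}\le e^{-|T|/2}.$$
Consequently,
$$\mathbb E\sum_{T\in\mathcal T}e^{|T|/4-f(T)}\le\Big(\sum_{a\ge0}e^{-a/4}\Big)^h\le e^{2h}.$$
Apply Jensen's inequality, remove the conditioning, and use (4.1). We obtain
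$$\mathbb E|T_j|\le24h_j+4g_j .\tag{4.2}$$

A server of $Z_j^+$ belongs to $T_{j+e}$ for some $e\ge1$, or has been held at some level $j+e$ with a label at most $e$. By (4.2) and Lemma 4.2,
$$g_j\le\sum_{e\ge1}2^e\,(460h_{j+e}+2g_{j+e}).$$
Multiply by $\lambda_j\le16^{-e}\lambda_{j+e}$ and sum over $j$. This gives
$$\sum_j\lambda_jg_j\le\frac17\sum_j\lambda_j(460h_j+2g_j).$$
Hence $\sum_j\lambda_jg_j\le92\sum_j\lambda_jh_j$. Together with (4.2), this proves the proposition. $\square$

## 5. The competitive ratio

**Proof of Theorem 1.1.** For a cluster $Q$ of level $j\ge0$, let $\Sigma_t(Q)$ be the set of its settled servers of rank exactly $j$, and set
$$e_t(Q)=\#\{i\le t:\ z_i\in Q\}-\#\{s\in U^j_t\cap Q:\ v_t(s)\le j\}.$$
By Lemma 2.1 and the monotonicity of ranks, $e_t(Q)$ is nondecreasing in $t$. It vanishes at level $J$. At level $0$, the sum $e_t(Q)+|\Sigma_t(Q)|$ is the number of requests at the point $Q$. At a level $j\ge1$, the definitions give
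$$e_t(Q)-\sum_{Q'}e_t(Q')+|\Sigma_t(Q)|=-y_t(Q),$$
where $Q'$ runs over the clusters of level $j-1$ in $Q$.

Let $Q^+$ be the cluster of the next level that contains $Q$. Comparing coefficients in (3.2), we find
$$\begin{aligned}
B_t+\sum_{i\le t}\delta_{z_i}-S\ =\ &\sum_{Q\text{ of level}\ <J}e_t(Q)\,(\delta_{x_Q}-\delta_{x_{Q^+}})\\
&+\sum_Q\ \sum_{s\in\Sigma_t(Q)}(\delta_{x_Q}-\delta_s)\\
&+\sum_{q}(\delta_{x_{Q(q)}}-\delta_{s_t(q)}).
\end{aligned}\tag{5.1}$$
The last sum is over the scouts $q$ that hold a server $s_t(q)$, and $Q(q)$ is the cluster of their station at its own level. The right side has total mass zero, so $|B_t|=n-t$. By Lemma 3.1, the cost of the algorithm is at most the total variation in time of the right side of (5.1). We bound its three terms separately.

In the first term, the coefficients are monotone. Their final sum at level $j$ is at most $|A^j_m|+|Z_{j+1}|$. The variation is therefore at most
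$$\sum_{j<J}4\lambda_{j+1}\big(|A^j_m|+|Z_{j+1}|\big).$$

In the second term, clusters of level $0$ contribute nothing. For $j\ge1$, the times at which a server is settled with rank $j$ form an interval, which is empty unless the server is in $Z_j$. The variation is at most $\sum_{j\ge1}8\lambda_j|Z_j|$.

In the third term, each scout appears and disappears at most once, at a cost of at most $4\lambda_j$ each time. Its moves in between are bounded by Lemma 4.1. The expected variation is at most $C\sum_j\lambda_jh_j$.

By Lemma 2.2, Proposition 4.3, (2.1) and (2.4), all three expectations are at most $CH(X)\,\mathrm{OPT}$. $\square$

**Proof of Theorem 1.2.** Here $\delta=1$ and $\Delta<N$.

(i) Let $b(r)$ be the common cardinality of the closed balls of radius $r$. In a set of diameter at most $2r$, choose a maximal subset with mutual distances greater than $r/2$. The balls of radius $r/2$ around its points cover the set. The balls of radius $r/4$ are disjoint and lie in one ball of radius $4r$. Hence $\kappa(r)\le b(4r)/b(r/4)$. The sum of the logarithms over dyadic $r$ is at most $4\log N$, so $H(X)\le C\log N$.

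(ii) We may assume that $D\ge2$. Then $\kappa(r)\le D^{2r+1}$, and so $H(X)\le C\Delta\log D\le CA\log D\,\log N$.

(iii) A greedy choice gives $k\ge N^c$ points with mutual distances at least $c\Delta$, for large $N$. Here $c>0$ depends only on $A$ and $D$, and is absolute for the cube. We use the usual argument for uniform spaces [MNP]. Put servers at $k-1$ of these points. The first request is at the remaining point. The next $k-2$ requests are at distinct server locations, in uniformly random order. Then $\mathrm{OPT}\le\Delta$.

Before the request number $t\ge2$, at least one of the $k-t+1$ locations not yet requested has lost its server. The expected cost of any algorithm is therefore at least $c\Delta\sum_{t=2}^{k-1}(k-t+1)^{-1}$, which is of order $\Delta\log N$. $\square$

## Appendix

**Proof of Theorem 1.3.** We use a doubling argument, as in [GL]. Move each request to the nearest server location. This costs at most OPT and at most doubles the optimum. So we may assume that $X$ is the set of server locations. Let $\mathrm{OPT}_t$ be the optimum for the first $t$ requests.

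Given $Z>0$, choose a maximal subset $X'$ of $X$ with mutual distances greater than $Z/n$. Round all servers and requests to their nearest points in $X'$. Join two points of $X'$ when their distance is at most $3Z$. Each component has diameter at most $3nZ$. Covering numbers do not increase on passing to a subset, so each component with more than one point satisfies $H\le H_n$.

As long as $\mathrm{OPT}_t\le Z$, the rounded instance has optimum at most $3Z$. Its optimal assignment then respects the components. We run the algorithm of Theorem 1.1 separately in each component, and call the result $\mathcal A_Z$. Up to the last time with $\mathrm{OPT}_t\le Z$, its expected cost in the original metric is at most $CH_nZ$.

While $\mathrm{OPT}_t=0$, let $B_t$ be the family of servers left free by an assignment of cost zero. Afterwards, let $Z_t$ be the least integer power of two that is at least $\mathrm{OPT}_t$. Let $B_t$ be the family left free by $\mathcal A_{Z_t}$, simulated from the first request.

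The transportation distance between the free families of two algorithms is at most the sum of their costs so far. Lemma 3.1 therefore gives an algorithm whose cost is at most twice the sum of the costs of the algorithms $\mathcal A_Z$ that are used. The values of $Z$ are distinct powers of two, all less than $2\,\mathrm{OPT}$. The expected cost is thus at most $CH_n\mathrm{OPT}$.

In a $k$-dimensional normed space, a comparison of volumes gives $\kappa(r)\le9^k$, which proves the last assertion. $\square$
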